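\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Extr}{\mathrm{Extr}}
\newcommand{\SG}{\mathcal{SG}}
\newcommand{\supp}{\mathrm{supp}\,}

\begin{document}

\title[Counting eigenfunction extrema]{Counting eigenfunction extrema on Sierpinski gaskets and on p.c.f. fractals without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 28A80}
\keywords{Sierpinski gasket, fractal Laplacian, eigenfunctions, local extrema, nodal domains}

\begin{abstract}
We determine, within a factor $2$, the number of local extrema of every Laplacian eigenfunction on the Sierpinski gasket of any dimension $N\geq2$, outside one geometric sequence of eigenvalues. No boundary or support condition is needed. Along that sequence the lower bound of order $\lambda^{d_S/2}$ survives exactly when $N=2$: for $N\geq3$ there are eigenfunctions of full support with no local extremum and two nodal domains. We also prove the lower bound on two wide classes of p.c.f. fractals with no symmetry assumption. This disproves the conjecture of Qiu and Tian that lower symmetry makes the growth order smaller than $d_S/2$. The upper bound, in contrast, is destroyed by arbitrarily small changes of the measure.
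\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

On an interval, Sturm's theory counts the extrema of an eigenfunction in terms of its eigenvalue. On surfaces there is no such law. Stern and Lewy found spherical harmonics of high degree with two nodal domains (see \cite{BH}), Jakobson and Nadirashvili \cite{JN} found sequences of eigenfunctions with boundedly many critical points, and Buhovsky, Logunov and Sodin \cite{BLS} found eigenfunctions with infinitely many isolated ones.

For Kigami's Laplacians on post-critically finite (p.c.f.) self-similar sets \cite{K}, the question was taken up by Qiu and Tian \cite{QT}. Their main theorem concerns the canonical Laplacian on the Sierpinski gasket. It states that
\begin{equation}\label{qt}
C^{-1}\lambda^{d_S/2}\leq\#\Extr(u)\leq C\lambda^{d_S/2}
\end{equation}
for Dirichlet and Neumann eigenfunctions $u$ of full support, the first non-constant Neumann eigenfunction excepted. Here $d_S$ is the spectral dimension and $\Extr(u)$ is the collection of local extreme sets (Section \ref{sec11}). They conjectured that on a broader class of p.c.f. sets the growth order is at most $d_S/2$, that this order is reached only in highly symmetric cases such as nested fractals, and that it is strictly smaller when there is less symmetry.

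Our main result sharpens \eqref{qt}, extends it to all eigenfunctions and all dimensions, and identifies the eigenvalues at which it fails. Let $\SG^N$ be the gasket in an $N$-simplex with its canonical Laplacian, and let $\lambda_*$ be its smallest positive Neumann eigenvalue. A \emph{$\lambda$-eigenfunction} is a non-trivial solution of $-\Delta u=\lambda u$, with no boundary condition imposed.

\begin{theorem}\label{thm1}
Let $N\geq2$ and let $u$ be a $\lambda$-eigenfunction on $\SG^N$. If $0<\lambda<\lambda_*$, then $\#\Extr(u)\leq1$. If $\lambda\geq\lambda_*$, define $m\geq0$ by
\[(N+3)^m\lambda_*\leq\lambda<(N+3)^{m+1}\lambda_*,\]
and let $n(u)$ be the number of $m$-cells on which $u$ does not vanish identically.

(a). $\#\Extr(u)\leq2n(u)$, and for every $m$ the constant $2$ is attained.

(b). If $\lambda\neq(N+3)^m\lambda_*$, then $\#\Extr(u)\geq n(u)$.

(c). If $\lambda=(N+3)^m\lambda_*$, $m\geq1$ and $N=2$, then $\#\Extr(u)\geq n(u)/3$.

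(d). If $N\geq3$, then for every $m\geq0$ there is a Neumann eigenfunction with eigenvalue $(N+3)^m\lambda_*$ that has full support, no extreme set, and exactly two nodal domains.
\end{theorem}

For $u$ of full support we have $n(u)=(N+1)^m$, so (a) and (b) give
\[\frac1{N+1}\Big(\frac\lambda{\lambda_*}\Big)^{d_S/2}\leq\#\Extr(u)\leq2\Big(\frac\lambda{\lambda_*}\Big)^{d_S/2},\qquad \frac{d_S}2=\frac{\log(N+1)}{\log(N+3)}.\]
A Dirichlet eigenfunction always has an extreme set, so the case $N=2$ contains \eqref{qt}. Part (d) shows that \eqref{qt} is false on the Sierpinski tetrahedron, which is a nested fractal.

We next drop symmetry. Let $K$ be a p.c.f. set with maps $\{F_i\}_{i\in S}$, boundary $V_0$ and a regular harmonic structure $(H,\mathbf r)$. Consider the following two conditions.

\smallskip
\noindent{\bf(C)}: for every $I\subset S$ with $\#I\geq2$, the number of contacts
\[J(I):=\#I\cdot\#V_0-\#\bigcup_{i\in I}F_iV_0\]
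is at most $2\#I-3$.

\smallskip
\noindent{\bf(F)}: each point of $V_0$ is fixed by some $F_i$, and $H_{pq}>0$ for all $p\neq q$.

\smallskip
Condition (C) is topological. It holds when the $1$-cells are joined as a tree or as a single cycle, as in the Vicsek set and the pentagasket. It also holds for the planar gaskets of every level, because $k\geq2$ upward triangles of a triangular grid have at least $k+3$ vertices (remove the leftmost triangle of the lowest row and induct). Condition (F) holds on every $\SG^N$ with the standard energy.

Let $\Gamma(x)$ be the largest number of extreme sets of a Dirichlet (or Neumann) eigenfunction with eigenvalue at most $x$. Let $\nu$ be the self-similar measure with weights $(r_i\mu_i)^{d_S/2}$, where the $\mu_i$ are the weights of the measure defining the Laplacian.

\begin{theorem}\label{thm2}
Assume one of the following:

(i). (C) holds, the regular harmonic structure and the weights being arbitrary;

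(ii). (F) holds, and $(\mu_i)$ lies outside a certain proper algebraic subset of the simplex of weights.

\noindent Then there are $c,\Lambda>0$ such that every $\lambda$-eigenfunction with $\lambda\geq\Lambda$ satisfies
\begin{equation}\label{low}
\#\Extr(u)\geq c\,\lambda^{d_S/2}\,\nu(\supp u).
\end{equation}
Moreover,
\begin{equation}\label{order}
\liminf_{x\to\infty}\frac{\log\Gamma(x)}{\log x}\geq\frac{d_S}2.
\end{equation}
In the lattice case, and also whenever there is no pre-localized eigenfunction, we have $\liminf_{x\to\infty}\Gamma(x)/x^{d_S/2}>0$.
\end{theorem}

In particular, no regular harmonic structure and no self-similar measure on the Sierpinski gasket gives a growth order below $d_S/2$. The last clause of the conjecture is therefore false. The tetrahedron satisfies $J(I)\leq2\#I-2$ and (F). So by Theorem \ref{thm1}-(d), neither the constant in (C) nor the exclusion of some weights in (ii) can be dropped from \eqref{low}.

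The upper bound was already observed in \cite{QT} to fail on the Vicsek set and the modified Koch curve. It is fragile on the gasket itself.

\begin{theorem}\label{thm3}
Equip $\SG^2$ with the standard energy and with weights $\mu_1<\mu_2=\mu_3$. Then some Neumann eigenfunction has infinitely many extreme sets.
\end{theorem}

\subsection{Notation and Propositions \ref{pro1} and \ref{pro2}}\label{sec11}
Throughout, $K$ is a connected p.c.f. self-similar set, $S=\{1,\dots,s\}$, $V_0=\{p_1,\dots,p_L\}$ with $L\geq2$, and the harmonic structure is regular. Put $t_i=r_i\mu_i$ and $\alpha=d_S/2$, so that $\sum_it_i^\alpha=1$ and $0<\alpha<1$. The \emph{lattice case} is the one in which the $\log t_i$ generate a discrete group. Let $E(\lambda)$ be the space of solutions of $-\Delta_\mu u=\lambda u$ on $K\setminus V_0$. An eigenfunction is \emph{pre-localized} if it is both Dirichlet and Neumann.

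We use the definition of \cite{QT}. A \emph{local maximum set} of $u$ is a connected component $A$ of a level set $u^{-1}(c)$ such that $A\cap V_0=\emptyset$ and $u\leq c$ on a neighborhood of $A$. Local minimum sets are defined likewise, and $\Extr(u)$ consists of the sets of both kinds. A \emph{nodal domain} is a component of $\{u\neq0\}$.

The upper bounds in \cite{QT} rest on a low-energy condition (A). Our lower bounds rest on a high-energy counterpart.

\smallskip
\noindent{\bf(B)}: there is $\Lambda>0$ such that every $\lambda$-eigenfunction with $\lambda\geq\Lambda$ has an extreme set.

\begin{proposition}\label{pro1}
Condition (B) implies \eqref{low}.
\end{proposition}

\begin{proposition}\label{pro2}
There is $c>0$ such that for all large $x$:

(a). if a pre-localized eigenfunction exists, then $\Gamma(x)\geq cx^\alpha(\log x)^{-(s-1)/2}$;

(b). if none exists and (B) holds, then $\Gamma(x)\geq cx^\alpha$.
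\end{proposition}

Under the hypothesis of (a), \cite[Proposition 1.4]{QT} gives $\Gamma(x)\geq cx^\alpha$ in the lattice case, and in general a growth order that can be smaller than $\alpha$. We use the same construction with a better choice of words. Part (b) needs a different idea, since one must first find eigenfunctions with large support.

We do not prove \eqref{order} for every p.c.f. set. A counterexample would have to violate (C), have no pre-localized eigenfunction, and carry a ridge in the sense of Section \ref{sec23}.

Section \ref{sec2} proves the two propositions and Theorem \ref{thm2}. Section \ref{sec3} develops a decimation rule for normal derivatives on $\SG^N$ and states Theorems \ref{thm4} and \ref{thm5}, which are proved in Sections \ref{sec4} and \ref{sec5}. Theorems \ref{thm1} and \ref{thm3} are proved in Sections \ref{sec6} and \ref{sec7}.

\section{Lower bounds on p.c.f. fractals}\label{sec2}

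\subsection{Preliminaries}
The facts recalled here are in \cite[Chapters 1--4]{K}.

For a word $w$, the \emph{cell} $K_w=F_wK$ has \emph{vertices} $F_wV_0$ and \emph{children} $K_{wi}$. It is an $m$-cell if $|w|=m$, and $V_m$ is the set of vertices of all $m$-cells. The set $K_w\setminus F_wV_0$ is open and misses $V_0$. Distinct cells of a partition meet only at common vertices. The space $K$ is locally path connected, and the fixed point of $F_i$ lies in exactly one $m$-cell for each $m$.

If $u\in E(\lambda)$, then $u\circ F_w\in E(t_w\lambda)$. We call $t_w\lambda$ the \emph{frequency} of the cell. Let $t_*=\min_i t_i$. For $0<\delta<1$ let $P(\delta)$ be the partition formed by the shortest words with $t_w\leq\delta$, so that $t_*\delta<t_w\leq\delta$ on $P(\delta)$. For $\delta\geq1$ let $P(\delta)$ consist of the empty word. Note that $\nu(K_w)=t_w^\alpha$.

Write $(\mathrm du)_p$ for the normal derivative at $p\in V_0$. The Gauss--Green formula reads
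\[\mathcal E(v,u)=\sum_{p\in V_0}v(p)(\mathrm du)_p-\int v\,\Delta_\mu u\,\mathrm d\mu.\]
Let $\psi_p$ be the harmonic function with boundary values $\mathbf 1_{\{p\}}$. The Dirichlet Green operator $G$ has a continuous kernel $g\geq0$ that does not depend on $\mu$, and each $u\in E(\lambda)$ satisfies
\begin{equation}\label{green}
u=\sum_{p\in V_0}u(p)\psi_p+\lambda Gu.
\end{equation}
Hence, if $\lambda_n\to\lambda$, any uniformly bounded sequence $u_n\in E(\lambda_n)$ has a subsequence converging uniformly to an element of $E(\lambda)$. We refer to this as \emph{compactness}.

Finally, by \cite{KL}, the number of Dirichlet (or Neumann) eigenvalues in $[0,x]$, counted with multiplicity, is comparable to $x^\alpha$ for large $x$.

\begin{lemma}\label{max}
(a). The map $F_w$ sends the extreme sets of $u\circ F_w$ to extreme sets of $u$ contained in $K_w\setminus F_wV_0$.

(b). If $\Omega\subset K\setminus V_0$ is open and $\max_{\overline\Omega}u>\max_{\partial\Omega}u$, then $\Omega$ contains a local maximum set.

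(c). If $u$ has no extreme set, then neither has any $u\circ F_w$. The maximum and minimum of $u$ on each cell are then attained at vertices, and every component of $\{u>c\}$ or of $\{u<c\}$ meets $V_0$.
\end{lemma}
\begin{proof}
Part (a) holds because $K_w\setminus F_wV_0$ is open and misses $V_0$. For (b), take a component of the compact set where $u|_{\overline\Omega}$ is maximal. Part (c) follows from (a) and (b).
\end{proof}

\begin{lemma}\label{sign}
There are $\Lambda_1,c_0>0$ with the following properties.

(a). If $\lambda\geq\Lambda_1$, $u\in E(\lambda)$ and $u\geq0$, then $u=0$ on $V_0$.

(b). If $\Lambda_1\leq\lambda\leq\Lambda_1/t_*$, $u\in E(\lambda)$, $|u|\leq1$ and $u(p)=1$ for some $p\in V_0$, then $\min u\leq-c_0$.
\end{lemma}
\begin{proof}
For each $p\in V_0$ fix a cell $K_v$ on which $\psi_p>0$. If $u\geq0$ and $u(p)>0$, then $U=u\circ F_v>0$ by \eqref{green}. Let $e_1\geq0$ be a first Dirichlet eigenfunction, with eigenvalue $\lambda_1$. Its normal derivatives are non-positive, so
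\[(t_v\lambda-\lambda_1)\int Ue_1\,\mathrm d\mu=\sum_{q\in V_0}U(q)(\mathrm de_1)_q\leq0.\]
This bounds $\lambda$ and proves (a). Part (b) follows from (a) by compactness.
\end{proof}

\subsection{Proofs of Propositions \ref{pro1} and \ref{pro2}}

\begin{proof}[Proof of Proposition \ref{pro1}]
Let $\lambda\geq\Lambda$ and $\delta=\Lambda/(t_*\lambda)$. The cells of $P(\delta)$ have frequency at least $\Lambda$ and $\nu$-measure at most $\delta^\alpha$. Those on which $u\not\equiv0$ cover $\supp u$, so there are at least $\delta^{-\alpha}\nu(\supp u)$ of them. By (B) and Lemma \ref{max}-(a), each contains its own extreme set.
\end{proof}

The next lemma is a weak substitute for unique continuation. It holds on every p.c.f. set.

\begin{lemma}\label{thin}
There are $\theta,C>0$ with the following property. Call $y>0$ \emph{thin} if $E(y)$ contains some $U\neq0$ with $\nu(\supp U)<\theta$. Then for $R\geq1$ there are at most $CR^\alpha$ thin numbers in $(0,R]$.
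\end{lemma}
\begin{proof}
Let $(e_n)$ be an orthonormal basis of Dirichlet eigenfunctions, with eigenvalues $\lambda_n$. There are $O(R^\alpha)$ of these up to $R$, so we may discard them. For any other $y$, the space $E(y)$ has the basis
\[U_p^y=\psi_p+y\sum_n\frac{\langle\psi_p,e_n\rangle}{\lambda_n-y}\,e_n,\qquad p\in V_0.\]
Since $\sum_ne_n(x)^2\lambda_n^{-2}=\int g(x,\cdot)^2\,\mathrm d\mu$, the sum $\sum_n|\langle\psi_p,e_n\rangle e_n(x)|/\lambda_n$ is bounded uniformly in $x$. Put $D(y)=\prod_n(1-y/\lambda_n)$. Then $D(y)U_p^y(x)$ is entire in $y$, and its modulus is at most
\[(1+C|y|)\prod_n(1+|y|/\lambda_n)\leq\exp\big(C(1+|y|^\alpha)\big).\]
The last step uses the eigenvalue count and $\alpha<1$. For $\mathbf x=(x_1,\dots,x_L)\in K^L$ set
\[f_{\mathbf x}(y)=D(y)^L\det\big(U^y_{p_k}(x_j)\big)_{j,k}.\]
The value $f_{\mathbf x}(0)=\det(\psi_{p_k}(x_j))$ equals $1$ at $\mathbf x=(p_1,\dots,p_L)$. So there are open sets $O_j\ni p_j$ such that $|f_{\mathbf x}(0)|\geq1/2$ on $\prod_jO_j$. By Jensen's formula, for all such $\mathbf x$ the function $f_{\mathbf x}$ has at most $C'R^\alpha$ zeros in $|y|\leq R$, with $C'$ independent of $\mathbf x$.

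Let $\theta=\min_j\nu(O_j)/(2L)$, and choose each $x_j$ at random according to the normalized restriction of $\nu$ to $O_j$. Suppose that $y$ is thin, with corresponding function $U$. With probability at least $1/2$, $U$ vanishes at all the $x_j$, and then $f_{\mathbf x}(y)=0$. Taking expectations, any finite set of the remaining thin numbers in $(0,R]$ has at most $2C'R^\alpha$ elements.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro2}]
(a). Let $u$ be pre-localized with eigenvalue $\lambda$. It has an extreme set by Lemma \ref{max}-(b). Consider the words in which each letter $i$ occurs exactly $n_i=\lfloor nt_i^\alpha\rfloor$ times. They all have $t_w=\tau_n:=\prod_it_i^{n_i}$, and by Stirling's formula their number is at least $cn^{-(s-1)/2}\tau_n^{-\alpha}$.

The function equal to $u\circ F_w^{-1}$ on each of these cells and to $0$ elsewhere is pre-localized with eigenvalue $\lambda/\tau_n$. It has an extreme set in each of the cells. Since $\tau_n/\tau_{n+1}$ is bounded and $\log(1/\tau_n)\asymp n$, the claim follows.

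(b). A Dirichlet or Neumann eigenfunction is now determined by its boundary values and normal derivatives, so all multiplicities are at most $L$. Hence there are $c_1,C_1>0$ such that, for large $x$, the interval $(x/C_1,x]$ contains at least $c_1x^\alpha$ distinct eigenvalues of the chosen type.

Fix a small $\delta$. Call $\lambda$ \emph{bad} if $t_v\lambda$ is thin for some $v\in P(\delta)$. The words of $P(\delta)$ have length $O(\log(1/\delta))$, and $t_v$ depends only on how often each letter occurs in $v$. So $t_v$ takes $O(\log^s(1/\delta))$ values. By Lemma \ref{thin}, for $x\geq1/\delta$ the number of bad $\lambda\leq x$ is at most
\[C\log^s(1/\delta)\,\delta^\alpha x^\alpha.\]
This is less than $c_1x^\alpha$ if $\delta$ was chosen small enough.

Take an eigenvalue $\lambda\in(x/C_1,x]$ that is not bad, an eigenfunction $u$ for it, and $v\in P(\delta)$ with $u\circ F_v\neq0$. Then
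\[\nu(\supp u)\geq t_v^\alpha\,\nu\big(\supp(u\circ F_v)\big)\geq(t_*\delta)^\alpha\theta,\]
and Proposition \ref{pro1} completes the proof.
\end{proof}

\subsection{Two sufficient conditions for (B)}\label{sec23}

\begin{lemma}\label{contact}
Condition (C) implies (B).
\end{lemma}
\begin{proof}
Choose $k$ such that no $k$-cell contains two points of $V_0$. Suppose that $u\in E(\lambda)\setminus\{0\}$ has no extreme set, and that $t_*^{(L-1)k}\lambda\geq\Lambda_1$. We consider only words of length at most $(L-1)k$.

Call $w$ \emph{active} if $u\not\equiv0$ on $K_w$. By Lemmas \ref{max}-(c) and \ref{sign}-(a), an active cell has a positive vertex and a negative vertex, and $K_w\cap\{u\neq0\}$ has at most $L$ components. Write the number of these components as $2+e(w)$, so that $0\leq e(w)\leq L-2$.

Let $I$ index the active children of an active cell $K_w$. A point shared by $n$ of these children reduces the total number of components by at most $n-1$, and the sum of these reductions is at most $J(I)$. Hence
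\[e(w)\geq\sum_{i\in I}e(wi)+2\#I-2-J(I).\]
Thus $e(w)\geq e(wi)$ for $i\in I$, and by (C) the inequality is strict if $\#I\geq2$.

The positive and negative vertices of $K_w$ lie in different active cells $k$ levels below $K_w$. So a branching occurs within $k$ levels, and there is an active $w'$, $k$ levels below $w$, with $e(w')\leq e(w)-1$. Repeating this $L-1$ times from the empty word gives $e(\varnothing)\geq L-1$, a contradiction.
\end{proof}

A \emph{ridge} is a compact connected set that contains two points of $V_0$ and on which some $v\in E(y)$, $y>0$, equals a non-zero constant. The edges of the canonical gasket are ridges \cite[Section 4]{QT}.

\begin{lemma}\label{noridge}
If there is no ridge, then (B) holds.
\end{lemma}
\begin{proof}
We first claim that there is $\eta>0$ with the following property. Let $\Lambda_1\leq y\leq\Lambda_1/t_*$, and let $v\in E(y)$ with $|v|\leq1$. Then $v$ has oscillation at least $2\eta$ on every path that joins two distinct points of $V_0$ and starts where $v\leq-c_0$. Indeed, otherwise compactness and a Hausdorff limit of the paths would produce a ridge.

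Suppose now that $\lambda$ is large and $u\in E(\lambda)\setminus\{0\}$ has no extreme set. By Lemma \ref{max}-(c) we may assume $\max|u|=u(p)=1$ with $p\in V_0$. The cells of $P=P(\Lambda_1/(t_*\lambda))$ have frequencies in $[\Lambda_1,\Lambda_1/t_*]$. Let $V_P$ be the set of their vertices. By Lemmas \ref{sign}-(b) and \ref{max}-(c), a cell of $P$ containing $p$ has a vertex $x_0$ with $u(x_0)\leq-c_0$.

Suppose that $x_k\in V_P\setminus V_0$ and $u(x_k)\leq-c_0$. By Lemma \ref{max}-(c), there is a path from $x_k$ to $V_0$ inside $\{u<u(x_k)+\eta\}$. Stop it at its first visit to $V_P\setminus\{x_k\}$, and start it at its last previous visit to $x_k$. The resulting path joins two distinct vertices within one cell of $P$. By the claim, $u<u(x_k)-\eta$ somewhere on it. So this cell has a vertex $x_{k+1}$ with $u(x_{k+1})<u(x_k)-\eta$.

Since $u\geq-1$, the process reaches some $x_k\in V_0$ with $k\leq1/\eta$, and $x_k\neq p$ because $u(x_k)<0$. Thus two distinct boundary points are joined by a chain of at most $1+1/\eta$ cells of $P$. This is impossible for large $\lambda$, since the diameters of these cells tend to $0$.
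\end{proof}

\begin{lemma}\label{generic}
Assume (F). The weights for which a ridge exists lie in a proper algebraic subset of the simplex of weights.
\end{lemma}
\begin{proof}
Fix $p\in V_0$ and $i$ with $F_ip=p$, and write $t=t_i$. Let $U$ be the space of functions on $V_0$ that vanish at $p$. For $b\in U$ let $h_b$ be the harmonic extension of $b$. Define $M:U\to U$ and $\kappa\in U$ by
\[Mb=(h_b\circ F_i)|_{V_0},\qquad \kappa=((G1)\circ F_i)|_{V_0}.\]
The map $M$ does not depend on $\mu$. We exclude the finitely many values of $\mu_i$ for which $t$ is the modulus of an eigenvalue of $M$, and put $b_*=(t-M)^{-1}\kappa$.

\emph{Step 1. If a ridge contains $p$, then $b_*(q)=0$ for some $q\neq p$.}
Let $v\in E(y)$ equal $1$ on the ridge, and put $b_n=(v\circ F_i^n)|_{V_0}-1\in U$. Since $v\circ F_i^n\to1$ uniformly, \eqref{green} gives $b_{n+1}=Mb_n+yt^n(\kappa+o(1))$. Hence $d_n=b_n-yt^nb_*$ satisfies
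\begin{equation}\label{rec}
d_{n+1}=Md_n+o(t^n).
\end{equation}
The ridge has to leave $F_i^nK$ through a vertex other than $p$. So for each $n\geq1$ there is $q_n\neq p$ with $b_n(q_n)=0$. Apply van der Waerden's theorem in successive blocks of integers of a fixed length. We obtain $q\neq p$, $k\geq1$ and infinitely many $n$ such that $b_{n+jk}(q)=0$ for $0\leq j\leq L-1$.

Let $\chi(X)=\sum_{j=0}^{L-1}\chi_jX^j$ be the characteristic polynomial of $M^k$. By \eqref{rec} and the Cayley--Hamilton theorem, $\sum_j\chi_jd_{n+jk}=o(t^n)$. So for these $n$,
\[0=\sum_j\chi_jb_{n+jk}(q)=yt^n\chi(t^k)\,b_*(q)+o(t^n).\]
As $\chi(t^k)\neq0$, we get $b_*(q)=0$.

\emph{Step 2. Each $b_*(q)$ is a rational function of the weights.}
The numbers $m_q=\int\psi_q\,\mathrm d\mu$ satisfy
\[m_q=\sum_j\mu_j\sum_{q'}\psi_q(F_jq')\,m_{q'},\qquad\sum_qm_q=1.\]
This linear system has only one solution. Indeed, the difference $m'$ of two solutions has sum zero, and iteration gives
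\[m'_q=\sum_{|w|=n}\mu_w\sum_{q'}\psi_q(F_wq')\,m'_{q'}\to0\]
by the uniform continuity of $\psi_q$. So the $m_q$ are rational in the weights. For $x\in V_1$ the function $g(x,\cdot)$ is harmonic on each $1$-cell. Hence $\kappa$ and $b_*$ are rational as well.

\emph{Step 3. If $\mu_i$ is close to $1$, then $b_*(q)\neq0$ for all $q\neq p$.}
By (F), each boundary point lies in exactly one $1$-cell, and each $1$-cell contains at most one boundary point. Also, any two vertices of a cell are joined by a positive conductance. So $V_1\setminus V_0$ is connected in the level-one network and is adjacent to every boundary point. By the discrete maximum principle, every $\psi_q$ is positive on $V_1\setminus V_0$. Thus all entries of $M$ are positive.

Put $\ell(b)=\sum_{q\neq p}H_{pq}b(q)=-(\mathrm dh_b)_p$. Since $p$ lies in only one $1$-cell, we have $(\mathrm d(f\circ F_i))_p=r_i(\mathrm df)_p$ for all $f$ in the domain of $\Delta_\mu$. In particular $\ell\circ M=r_i\ell$. By the Perron--Frobenius theorem, $r_i$ is a simple eigenvalue of $M$ of maximal modulus, with a positive eigenvector.

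Let $f=h_{b_*}+G1$. The functions $f\circ F_i$ and $tf$ have the same Laplacian and the same boundary values, so they coincide. As $t\neq r_i$, it follows that $(\mathrm df)_p=0$. The Gauss--Green formula with $v=\psi_p$ now gives $\ell(b_*)=-m_p$.

Let $\mu_i\to1$. Then $\mu$ converges weakly to the point mass at $p$, so $m_p\to1$, $\kappa\to0$ and $t\to r_i$. Therefore $|b_*|$ stays bounded away from $0$, and every limit point of $b_*/|b_*|$ is an eigenvector of $M$ for $r_i$. Such a vector has no zero entry. This proves Step 3.

The finitely many rational functions $b_*(q)$, obtained for $p\in V_0$ and $q\neq p$, are thus not identically zero. The lemma follows from Step 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Lemmas \ref{contact}--\ref{generic}, (B) holds in both cases. Apply Propositions \ref{pro1} and \ref{pro2}. In the lattice case with a pre-localized eigenfunction, the last assertion is \cite[Proposition 1.4]{QT}.
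\end{proof}

\section{Eigenfunctions on the Sierpinski gaskets}\label{sec3}

Let $K=\SG^N$ and $L=N+1\geq3$. Thus $S=\{1,\dots,L\}$, the $p_i$ are the vertices of a regular simplex, and $F_i(x)=(x+p_i)/2$. The canonical Laplacian has
\[H_{pq}=1\ \ (p\neq q),\qquad r_i=r=\frac L{L+2},\qquad\mu_i=\frac1L,\qquad t_i=t=\frac1{L+2}.\]
Put $p_{ij}=F_ip_j$. For non-empty $I\subset S$, the \emph{face} $K^I$ is the attractor of $\{F_i\}_{i\in I}$. It is connected and contains $p_i$ for $i\in I$.

For $u\in E(\lambda)$, define the \emph{flux} of the cell $K_w$ at its $j$-th vertex by
\[\phi^w_j=-r^{-|w|}\big(\mathrm d(u\circ F_w)\big)_{p_j}.\]
We omit $w$ when it is empty. We use the following standard properties.
\begin{itemize}
\item $\phi^{wi}_i=\phi^w_i$, and $\sum_j\phi^w_j=\lambda\int_{K_w}u\,\mathrm d\mu$.
\item (Matching.) Each point of $V_m\setminus V_0$ lies in exactly two $m$-cells, and their fluxes there add up to zero. Conversely, solutions on the $m$-cells that agree at common vertices and satisfy this condition form an element of $E(\lambda)$.
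\item If a cell has positive flux at a vertex $x$, then $u>u(x)$ at points of that cell arbitrarily close to $x$.
\end{itemize}

\subsection{Decimation of fluxes}
The next proposition is a form of the spectral decimation of \cite{RT,FS}. Normal derivatives of eigenfunctions on $\SG^2$ were computed by decimation in \cite{DRS}. We give a direct proof, because we need identities that hold at every frequency, including the forbidden values of the usual algorithm.

\begin{proposition}\label{deci}
There are continuous functions $Z$ and $a$ on $(0,\infty)$ such that, for all $\lambda>0$ and with $z=Z(t\lambda)$,
\begin{equation}\label{fe}
Z(\lambda)=z(L+2-z),\qquad a(\lambda)=r^{-1}(L-z)\,a(t\lambda),
\end{equation}
and every $u\in E(\lambda)$ satisfies
\begin{align}
a(\lambda)\,u(p_j)&=2\sum_k\phi_k-Z(\lambda)\phi_j,\label{val}\\
(L-z)\,\phi^i_j&=\phi_j-\phi_i\qquad\text{if } i\neq j\text{ and }z\neq0.\label{flux}
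\end{align}
Moreover, there is $\lambda_*>0$ such that
\begin{equation}\label{signs}
\begin{gathered}
0<Z<L\text{ on }(0,t\lambda_*),\qquad Z(t\lambda_*)=L,\\
Z>L\text{ on }(t\lambda_*,\lambda_*],\qquad a>0\text{ on }(0,\lambda_*).
\end{gathered}
\end{equation}
\end{proposition}
\begin{proof}
For small $\lambda$, the boundary values of $u$ are arbitrary and determine $u$. By symmetry,
\[\phi_j=\xi\sum_ku(p_k)-\zeta u(p_j),\]
where $\xi$ and $\zeta$ are analytic in $\lambda$ by \eqref{green}, with $\xi(0)=1$ and $\zeta(0)=L$. Taking $u=1$ on $V_0$ and summing the fluxes gives $L\xi-\zeta=\lambda/L+O(\lambda^2)$. The identity \eqref{val} holds for all $u$ if and only if $Z=2(L\xi-\zeta)/\xi$ and $a=Z\zeta$. This defines $Z$ and $a$ near $0$, where both are positive and $Z$ is strictly increasing.

Suppose that \eqref{val} holds at frequency $t\lambda$, and let $u\in E(\lambda)$. Put $T_i=\sum_j\phi^i_j$ and $T=\sum_iT_i=\sum_i\phi_i$. Then
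\begin{equation}\label{child}
r^{-1}a(t\lambda)\,u(F_ip_j)=2T_i-z\phi^i_j.
\end{equation}
Compare the two expressions for $u(p_{ij})$ and use $\phi^j_i=-\phi^i_j$. This gives $z\phi^i_j=T_i-T_j$. Summing over $j\neq i$ gives $z\phi_i=(z-L)T_i+T$. These two identities imply \eqref{flux}. Multiplying \eqref{child} with $j=i$ by $L-z$, we also get
\[r^{-1}(L-z)\,a(t\lambda)\,u(p_i)=2T-z(L+2-z)\phi_i.\]
For small $\lambda$, the uniqueness of $Z$ and $a$ therefore yields \eqref{fe}. We use \eqref{fe} to extend $Z$ and $a$ to $(0,\infty)$. The same computation then proves \eqref{val} and \eqref{flux} for all $\lambda$, by induction on the scale.

Let $\Phi(z)=z(L+2-z)$. Since $\Phi(z)\geq2z$ on $[0,L]$, there is a first $y_*$ with $Z(y_*)=L$, and $0<Z<L$ on $(0,y_*)$. Put $\lambda_*=y_*/t$. Let $z_0\in(0,2)$ be the smaller root of $\Phi(z)=L$. By the minimality of $y_*$, we have $Z<z_0$ on $(0,ty_*)$ and $Z(ty_*)=z_0$. As $\Phi$ increases on $[0,z_0]$, the strict monotonicity of $Z$ propagates from a neighborhood of $0$ to $(0,y_*]$. So for $y\in(y_*,\lambda_*]$ we have $Z(ty)\in(z_0,L]$. On this interval $\Phi>L$, by concavity and $\Phi(L)=2L$. Finally, $a>0$ on $(0,\lambda_*)$ by \eqref{fe}.
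\end{proof}

Call a cell \emph{low} if its frequency is less than $\lambda_*$. By \eqref{val}--\eqref{signs}, a low cell $K_w$ has the following properties.

\smallskip
(L1). $u(F_wp_j)-u(F_wp_k)$ is a positive multiple of $\phi^w_k-\phi^w_j$.

(L2). For $i\neq j$, we have $\phi^{wi}_j=\beta(\phi^w_j-\phi^w_i)$ with some $\beta>0$.

(L3). If all fluxes of $K_w$ vanish, then $u\equiv0$ on $K_w$. Otherwise every subcell of $K_w$ has a non-zero flux.

\smallskip
In particular, $(0,\lambda_*)$ contains no Neumann eigenvalue. Recall that the fluxes of $u\in E(\lambda)$ on $V_0$ can be prescribed arbitrarily whenever $\lambda$ is not a Neumann eigenvalue \cite[Lemma 2.3]{QT}.

\begin{lemma}\label{neumann}
The boundary values of the Neumann solutions in $E(\lambda_*)$ are exactly the vectors $b$ with $\sum_ib_i=0$. For each such $b$ there is a Neumann solution $v_b$ with boundary values $b$ whose fluxes $\phi^i_j$ are a fixed positive multiple of $b_i-b_j$.
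\end{lemma}
\begin{proof}
Here $z=L$ and $a(t\lambda_*)>0$. For a Neumann solution, \eqref{child} gives $r^{-1}a(t\lambda_*)\sum_iu(p_i)=2T=0$.

Conversely, let $\sum_ib_i=0$. On $K_i$ take the solution with fluxes $\phi^i_j=b_i-b_j$, $j\in S$. These fluxes match, and they vanish on $V_0$. Since $T_i=Lb_i$, the right side of \eqref{child} equals $L(b_i+b_j)$, which is symmetric in $i$ and $j$. So the pieces agree at the points $p_{ij}$, and a positive multiple of the resulting function is $v_b$.
\end{proof}

Thus $\lambda_*$ is the smallest positive Neumann eigenvalue, as in Theorem \ref{thm1}.

\subsection{Statements of Theorems \ref{thm4} and \ref{thm5}}
Call a cell a \emph{source} if all its fluxes are non-negative.

\begin{theorem}\label{thm4}
Let $u\in E(\lambda)$ and let $K_w$ be a low cell.

(a). If $K_w$ is a source, there is a non-empty connected set $Y_w\subset K_w$ on which $u$ is constant. It can be chosen so that (b) holds, and so that $Y_w=F_wK^I$ whenever $I=\{j:\phi_j^w=0\}$ is non-empty.

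(b). If $x\in K_w\setminus V_0$ and $u\leq u(x)$ on a neighborhood of $x$ in $K$, then $K_w$ is a source and $x\in Y_w$.
\end{theorem}

For $N=2$ and $\lambda$ below the first Dirichlet eigenvalue, the link between extrema and normal derivatives of one sign is due to Qiu and Tian \cite[Theorem 3.4]{QT}.

\begin{theorem}\label{thm5}
Let $\lambda_*<\lambda<(L+2)\lambda_*$ and $u\in E(\lambda)\setminus\{0\}$. Then $u$ has an extreme set. More precisely, some $\phi_j$ is non-zero, $u$ has a local maximum set if some $\phi_j>0$, and $u$ has a local minimum set if some $\phi_j<0$.

If $L=3$, every $u\in E(5\lambda_*)\setminus\{0\}$ also has an extreme set.
\end{theorem}

\section{Proof of Theorem \ref{thm4}}\label{sec4}

By (L2) and $\phi^{vi}_i=\phi^v_i$, for every low cell $K_v$ we have
\begin{equation}\label{tree}
K_{vi}\text{ is a source}\iff K_v\text{ is a source and }\phi^v_i=\min_j\phi^v_j.
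\end{equation}
For a low source $K_w$, let $Y_w$ be the set of points that lie in an infinite decreasing sequence of sources $K_w\supset K_{w\omega_1}\supset K_{w\omega_1\omega_2}\supset\cdots$.

\begin{proof}[Proof of (a)]
Suppose first that $I=\{j:\phi_j^w=0\}$ is non-empty. The sources among the children are the $K_{wi}$ with $i\in I$. By (L2), each of them again has zero flux exactly at the indices in $I$. By induction, $Y_w=F_wK^I$. By (L1), in each of the sources that occur, $u$ takes a single value at the vertices indexed by $I$. Each such source shares one of these vertices with its parent. So $u$ is constant on a dense subset of $Y_w$, and hence on $Y_w$.

Suppose next that all fluxes of $K_w$ are positive. If the smallest occurs at only one index, then exactly one child is a source, and all its fluxes are positive. If this situation repeats forever, $Y_w$ is a point.

Otherwise we reach a cell $K_v$ whose smallest flux is positive and occurs on a set $I'$ with $\#I'\geq2$. For $i\in I'$, the child $K_{vi}$ has zero flux exactly at the indices in $I'\setminus\{i\}$. By the first case,
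\[Y_w=\bigcup_{i\in I'}F_{vi}K^{I'\setminus\{i\}},\]
and $u$ is constant on each piece. The pieces are connected, and those indexed by $i$ and $j$ share the point $F_vp_{ij}$. This proves (a).
\end{proof}

\begin{proof}[Proof of (b)]
Let $Q\subset K_w$ be a cell containing $x$, so small that $Q\cap V_0=\emptyset$ and $u\leq u(x)$ on a neighborhood of $Q$. By \eqref{tree}, it suffices to show that every such $Q$ is a source.

Suppose that $Q$ is not a source. Then by \eqref{tree} no subcell of $Q$ is one. By (L1), each subcell has negative flux at each of its highest vertices. For large $n$, let $y$ maximize $u$ on $V_n\cap Q$. Every $n$-cell of $Q$ containing $y$ has negative flux at $y$. By matching there cannot be two such cells, so $y$ is a vertex of $Q$.

Letting $n\to\infty$, we find a vertex $y$ of $Q$ with $u(y)=\max_Qu=u(x)$. The flux of $Q$ at $y$ is negative, so the neighboring cell has positive flux at $y$. Hence $u>u(x)$ at points arbitrarily close to $y$. This contradicts the choice of $Q$.
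\end{proof}

\section{Proof of Theorem \ref{thm5}}\label{sec5}

Let $\lambda_*<\lambda\leq(L+2)\lambda_*$. By \eqref{signs} we have $z=Z(t\lambda)>L$, and \eqref{flux} becomes
\begin{equation}\label{rev}
\phi^i_j=\frac{\phi_i-\phi_j}{z-L}\qquad(i\neq j).
\end{equation}
Suppose that $\max_j\phi_j>0$, and let $I$ be the set of indices where this maximum is attained. Let $\Omega$ be $\bigcup_{i\in I}K_i$ with the points $p_i$ ($i\in I$) and $p_{ij}$ ($i\in I$, $j\notin I$) removed. This set is open. By \eqref{rev}, at each removed point the relevant cell $K_i$ has positive flux. So the maximum of $u$ on $\overline\Omega$ is not attained on $\partial\Omega$, and Lemma \ref{max}-(b) gives a local maximum set. If $\min_j\phi_j<0$, apply this to $-u$.

It remains to consider the case where all $\phi_j$ vanish. By \eqref{rev}, all fluxes of all children then vanish. If $\lambda<(L+2)\lambda_*$, the children are low, and (L3) gives $u=0$, which is excluded.

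Finally, let $L=3$ and $\lambda=5\lambda_*$. Each $u\circ F_i$ is then a Neumann solution in $E(\lambda_*)$. Write $x_1=u(p_{23})$, $x_2=u(p_{31})$ and $x_3=u(p_{12})$. By Lemma \ref{neumann},
\[u(p_1)=-x_2-x_3,\qquad u(p_2)=-x_3-x_1,\qquad u(p_3)=-x_1-x_2.\]
If all $x_i$ vanish, then $u=0$ on $V_0$, and Lemma \ref{max}-(b) applies to $u$ or $-u$ on $K\setminus V_0$. Otherwise we may assume $x_3=\max_i|x_i|>0$, so that $u(p_1),u(p_2)\leq0$. There are two cases.
\begin{itemize}
\item If $x_1,x_2<x_3$, apply Lemma \ref{max}-(b) to $(K_1\cup K_2)\setminus\{p_1,p_2,p_{23},p_{31}\}$.
\item If $x_1$ or $x_2$ equals $x_3$, then $u(p_3)\leq0$ too, and the lemma applies to $K\setminus V_0$.
\end{itemize}
This completes the proof. \qed

\section{Proof of Theorem \ref{thm1}}\label{sec6}

Recall that $N+3=L+2=1/t$.

Let $0<\lambda<\lambda_*$, so that $K$ is low. By Theorem \ref{thm4}, a local maximum set meets $Y_\varnothing$ and therefore contains it. So there is at most one such set, and likewise at most one local minimum set. If both existed, all fluxes would vanish, contradicting (L3). Hence $\#\Extr(u)\leq1$.

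\begin{proof}[Proof of (a)]
Let $K_w$ be an $m$-cell. Its children are low. If two children $K_{wi}$ and $K_{wj}$ are sources, then by matching both have zero flux at $F_wp_{ij}$. This point then lies in $Y_{wi}\cap Y_{wj}$. Hence the union $Y$ of the sets $Y_{wi}$, taken over the children that are sources, is connected, and $u$ is constant on it.

By Theorem \ref{thm4}-(b), every local maximum set that meets $K_w$ meets $Y$, and so contains $Y$. Thus $K_w$ meets at most one local maximum set, and similarly at most one local minimum set.

Every extreme set $A$ meets an $m$-cell on which $u\not\equiv0$. Indeed, if $A$ meets an $m$-cell on which $u\equiv0$, then $A$ contains a whole component of the union of such cells. As $K$ is connected and $u\neq0$, this component touches an $m$-cell on which $u\not\equiv0$. Therefore $\#\Extr(u)\leq2n(u)$.

To see that equality occurs, note that $Z(t\lambda_*)=L$ and $Z(\lambda_*)=2L>L+2$. So we can choose $\lambda$, not a Neumann eigenvalue, with $t^{m+1}\lambda\in(t\lambda_*,\lambda_*)$ and $Z(t^{m+1}\lambda)>L+2$. By \eqref{fe}, $Z(t^k\lambda)<0$ for $0\leq k\leq m$. By \eqref{flux}, the relation (L2) then holds for all $|w|<m$.

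Take $u\in E(\lambda)$ whose fluxes on $V_0$ have both signs. By (L2) and $\phi^{wi}_i=\phi^w_i$, this property passes from a cell to its children, down to level $m$. By Theorem \ref{thm5}, each $m$-cell contains its own local maximum set and its own local minimum set. So $\#\Extr(u)=2n(u)$.
\end{proof}

\begin{proof}[Proof of (b) and (c)]
In case (b), the $m$-cells have frequency in $(\lambda_*,(L+2)\lambda_*)$. Apply Theorem \ref{thm5} and Lemma \ref{max}-(a) to each $m$-cell on which $u\not\equiv0$. In case (c), the $(m-1)$-cells have frequency $5\lambda_*$, and $u\not\equiv0$ on at least $n(u)/3$ of them. The same two results apply.
\end{proof}

For (d) we need a coloring lemma. Its recursion is of the kind used to decompose Sierpinski graphs into Hamiltonian paths \cite{XZL}. Suppose that $V_m$ is colored red and blue so that every $m$-cell has exactly two red vertices. For $|w|=m$, let $R_w\subset S$ index the red vertices of $K_w$. Define the \emph{red set} and the \emph{blue set} as
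\[\bigcup_{|w|=m}F_wK^{R_w}\qquad\text{and}\qquad\bigcup_{|w|=m}F_wK^{S\setminus R_w}.\]

\begin{lemma}\label{color}
Let $L\geq4$ and $m\geq0$. For any two points of $V_0$, there is such a coloring of $V_m$ in which they are the red points of $V_0$, and in which the red set and the blue set are both connected.
\end{lemma}
\begin{proof}
For $m=0$ the two sets are faces. Let $m\geq1$, and let the two points be $p_k$ and $p_l$. Choose a Hamiltonian path from $k$ to $l$ in the complete graph on $S$, and color $p_{ij}$ red exactly when $ij$ is an edge of this path. Each $1$-cell now has exactly two red vertices, so we may color it by the inductive hypothesis.

The red sets of the $1$-cells are linked along the path. Their blue sets are linked along the complement of the path, which is a connected graph on $S$ because $L\geq4$.
\end{proof}

\begin{proof}[Proof of (d)]
Take a coloring from Lemma \ref{color}. Assign the value $L-2$ to the red vertices and $-2$ to the blue ones. The values $b^w$ at the vertices of each $m$-cell $K_w$ have sum zero. Define $u$ by $u\circ F_w=v_{b^w}$, with $v_b$ as in Lemma \ref{neumann}. The pieces agree at common vertices, and all fluxes of all $m$-cells vanish. So $u$ is a Neumann eigenfunction with eigenvalue $(L+2)^m\lambda_*$.

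The $(m+1)$-cells are low, and the fluxes of $K_{wi}$ are a positive multiple of $(b^w_i-b^w_j)_{j\in S}$. They are not all zero, so $u$ has full support by (L3). The cell $K_{wi}$ is a source exactly when $i\in R_w$, and in that case $Y_{wi}=F_{wi}K^{R_w}$. The union of these sets is the red set, and $u=L-2$ on it.

By Theorem \ref{thm4}-(b), a local maximum set would meet the red set. It would then contain the whole red set, including two points of $V_0$, which is impossible. The same argument applied to $-u$ shows that $u=-2$ on the blue set and that there is no local minimum set.

By Lemma \ref{max}-(c), every nodal domain meets $V_0$. The red boundary points lie in one nodal domain and the blue ones in another. So there are exactly two.
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{sec7}

Here $L=3$, $r=3/5$ and $\mu_2=\mu_3>1/3$. Fluxes are defined as in Section \ref{sec3}, and the three properties listed at the start of that section remain valid. The reflection exchanging $p_2$ and $p_3$ preserves the Laplacian.

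We claim that for small $y>0$, every $v\in E(y)$ satisfies
\begin{equation}\label{beta}
\phi^3_2=\beta(y)(\phi_2-\phi_3),\qquad\text{where }\beta(y)\to1/3\text{ as }y\to0.
\end{equation}
For even $v$ both sides vanish, by symmetry and matching. The odd solutions are the multiples of the one with boundary values $(0,1,-1)$, whose fluxes depend continuously on $y$. At $y=0$ this function takes the values $-1/5$, $0$, $-1$ at $p_{31}$, $p_{23}$, $p_3$. So $\phi^3_2=-2$ and $\phi_2-\phi_3=-6$, which proves the claim.

Some non-constant Neumann eigenfunction is non-zero at $p_1$. Otherwise, since the eigenfunction expansion of a function $f$ of finite energy converges uniformly, we would have $f(p_1)=\int f\,\mathrm d\mu$ for all such $f$. Taking the even part, we obtain an even Neumann eigenfunction $u$ with eigenvalue $\lambda>0$ and $u(p_1)>0$.

Fix $n$ so large that $u>0$ on $K_{1^n}$, and that \eqref{beta} applies with $\beta>0$ to this cell and all its subcells. The cell $K_{1^n}$ has flux $0$ at $p_1$. Its other two fluxes are equal, and they are positive because their sum is $\lambda\int_{K_{1^n}}u\,\mathrm d\mu$.

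Consider the cells $K_{w_k}$ with $w_k=1^n23^k$, $k\geq0$. Their third vertex is $F_1^np_{23}$, and $\phi_3^{w_k}=0$ by symmetry and matching. Also $\phi_2^{w_0}=\phi_2^{1^n}>0$. By \eqref{beta},
\[\phi^{w_{k+1}}_2=\beta(t_{w_k}\lambda)\,\phi^{w_k}_2.\]
As $\mu_3>1/3$, it follows that $0<\phi_2^{w_k}=o(\mu_3^k)$. On the other hand,
\[\phi_1^{w_k}+\phi_2^{w_k}=\lambda\int_{K_{w_k}}u\,\mathrm d\mu\geq c\mu_3^k\]
with $c>0$ independent of $k$. Hence $\phi_1^{w_k}>0$ for some $k\geq1$.

The union of $K_{w_k}$ and its mirror image therefore has positive flux at all four of its outer vertices. By Lemma \ref{max}-(b), it contains a local maximum set. This union lies in $K_{1^n}\setminus K_{1^{n+1}}$, so different values of $n$ give different extreme sets. Thus $\#\Extr(u)=\infty$. \qed

\end{document}
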